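# The slotted ALOHA capacity conjecture: a proof for three users with i.i.d. arrivals, and a counterexample with independent Markov arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture going back to 1979 says that the arrival rates that buffered slotted ALOHA can stabilize form, up to closure, the capacity region of the collision channel without feedback. We prove this for three users and every i.i.d. arrival sequence, including Bernoulli and Poisson arrivals. We then show that for every $N\ge3$ the statement is false for independent finite-state Markov sources. So the region depends on the arrival statistics even when the users are independent. Both results come from determining the sign of the correlation between two users' transmissions. The i.i.d. case with $N\ge4$ is not fully resolved here.

## 1. Problem and results

### Model

There are $N$ queues. The arrival vectors $A(t)\in\mathbb Z_+^N$, $t\in\mathbb Z$, form a stationary ergodic sequence with finite mean $\lambda$. We assume $\lambda_i>0$, since users without traffic can be deleted. The coins $B_i(t)\sim\mathrm{Bernoulli}(p_i)$ are independent of each other and of the arrivals. Transmissions $X$, successes $D$ and queue lengths $Q$ satisfy

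$$
X_i(t)=B_i(t)\mathbf 1\{Q_i(t)>0\},\qquad D_i(t)=X_i(t)\prod_{j\ne i}(1-X_j(t)),
$$
$$
Q(t+1)=Q(t)-D(t)+A(t).
$$

The system is *stable* if $(Q(t))_{t\ge0}$ is tight from every initial state. Let

$$
\Lambda_N=\Big\{\lambda\ge0:\ \exists q\in[0,1]^N\text{ with }\lambda_i\le q_i\prod_{j\ne i}(1-q_j)\text{ for all }i\Big\}.
$$

This is the capacity region of the collision channel without feedback (Massey and Mathys [9]). Every interior point of $\Lambda_N$ can be stabilized, by comparison with the system in which all users always contend. The conjecture is the converse:

> **(C)** If the system is stable for some $p$, then $\lambda\in\Lambda_N$.

### Previous results

The conjecture goes back to Tsybakov and Mikhailov [12] and Rao and Ephremides [10], who worked with i.i.d. arrivals. See [3] for background. Xie, Walsh and Weber [13] record the problem, with general arrival processes, as open. The strongest results I know are the following.

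- (C) holds for $N=2$. It also holds for homogeneous systems, in which $\theta_i=\lambda_i(1-p_i)/p_i$ does not depend on $i$ [12]. In both cases only the mean rates matter. The stability boundary is also known when all but one of the $\theta_i$ equal their maximum [2, Proposition 1].
- Anantharam [1] proved (C) for all $N$, for one particular arrival law that is correlated across users.
- Luo and Ephremides [7] proved positive correlation of the queues for a special class of arrival laws. They derived (C), for general arrival distributions, from an unproved "sensitivity monotonicity" conjecture.
- Szpankowski [11] expressed the stability region for fixed $p$ through stationary probabilities of smaller systems. This characterizes that region for three Bernoulli users. Bounds for fixed $p$ appear in [5, 8, 10].
- Bordenave, McDonald and Proutière [2] considered independent Markov-modulated sources in finitely many classes, with $p_i$ of order $1/N$. They proved that (C) holds asymptotically as $N\to\infty$.

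To my knowledge, (C) had not been proved for three independent Bernoulli or Poisson users, and no counterexample with independent users was known.

### New results

**Theorem 1.** *Let the vectors $A(t)$ be i.i.d. in $t$, with an arbitrary joint law across users. Then (C) holds for $N=3$.*

*More generally, suppose that $N\ge3$, the system is stable at $p$, and $\theta_i=\max_j\theta_j$ for all but at most two indices $i$. Then there is $q$ with $0\le q\le p$ and $\lambda_i\le q_i\prod_{j\ne i}(1-q_j)$ for all $i$.*

**Theorem 2.** *For every $N\ge3$, (C) fails for some $p\in(0,1)^N$ and some mutually independent arrival processes. Each process is a $\{0,1\}$-valued function of a stationary, irreducible, aperiodic finite Markov chain. For $N=3$ one can take*

$$
\lambda^*=\left(\tfrac3{10},\tfrac3{125},\tfrac16\right).
$$

Thus at rates $\lambda^*$ no choice of $p$ stabilizes Bernoulli or Poisson traffic, but suitable bursty traffic can be stabilized. In the setting of independent finite-state Markov sources, (C) holds if and only if $N\le2$.

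The last result is elementary and limits how badly (C) can fail. It gives a quantitative form of the asymptotic statement of (C) in [2], with no assumption on $p$ or on independence.

**Theorem 3.** *For any stationary ergodic arrivals, stability implies*

$$
\frac{\lambda}{1+e\gamma\,(2+\log(1/\gamma))}\in\Lambda_N,\qquad\text{where }\gamma=\max_i\lambda_i.
$$

### The idea

Ganti and Haenggi [4] showed that ALOHA link successes, usually treated as independent, are positively correlated. They condition on the randomness that the events share, which for them is the set of node positions. The conditional probability then factors, and averaging it gives the sign of the correlation.

One step of our argument for queues is similar, with the slot's transmission vector $X$ as the shared randomness. Conditioning on $X$ shows that one slot of the true dynamics, started from the independent-queue approximation, can only increase joint tail probabilities. A maximum principle carries this one-step inequality to equilibrium. For Theorem 2 we condition on the relative phase of two sources, and the average has the opposite sign.

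## 2. Tools

**Monotonicity.** The update is nondecreasing in $Q$ and $A$. Indeed, let $Q\le Q'$. If $Q_i<Q_i'$, then $Q_i-D_i\le Q_i'-D_i'$. If $Q_i=Q_i'$, then $D_i\ge D_i'$. The same argument shows that adding transmissions by other users, or cancelling successes, can only increase a queue.

**Loynes' theorem [6].** Let $(a(t),\sigma(t))\in\mathbb Z_+\times\{0,1\}$ be stationary and ergodic with $Ea<E\sigma$. Then the recursion

$$
W(t+1)=(W(t)-\sigma(t))^++a(t)
$$

has a finite stationary solution, in which $W(t)$ is a function of the inputs before $t$. Every solution started from a finite value eventually coincides with it, almost surely. Its departure rate is $Ea$. Hence $P(W>0)=Ea/E\sigma$ whenever $\sigma(t)$ is independent of $W(t)$. We call $W$ a *Loynes queue*.

To *saturate* a user is to set $X_i(t)=B_i(t)$ for all $t$. The next lemma is the standard dominant-system argument [10, 11].

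**Lemma 4.** *Saturate a nonempty set $S$ of users, and start the others from a finite, possibly random, state. Suppose that almost surely each $i\in S$ has upper long-run success rate at most a constant $r_i$. If the original system is stable, then $\lambda_i\le r_i$ for some $i\in S$.*

*Proof.* Suppose not. Then for each $i\in S$, cumulative arrivals minus cumulative successes tend to $+\infty$ almost surely. So there are a state $y$ and an integer $M\ge1$ such that, with positive probability, the other users start at $y$ and all these differences stay above $-M$.

Start the original system at $M$ on $S$ and at $y$ elsewhere. On that event the queues in $S$ never empty, so the two systems agree and those queues tend to infinity. This contradicts tightness. ∎

**Lemma 5 (level crossing).** *Let $Q,Y,A$ take values in $\mathbb Z_+$, with $D=Q-Y\in\{0,1\}$. Suppose $A$ is independent of $Y$, $EA=\lambda<\infty$, and $Y+A$ has the law of $Q$. Then for $k\ge0$,*

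$$
P(D=1,\,Y\ge k)=\sum_{j\ge0}P(A>j)\,P(Y\ge k-j)\ \ge\ \lambda P(Y\ge k).
$$

*In particular, $ED=\lambda$.*

*Proof.* For $f(y)=\min\{(y-k)^+,M\}$ we have $E[f(Q)-f(Y)]=E[f(Y+A)-f(Y)]$. Let $M\to\infty$ and use dominated convergence. ∎

## 3. Two queues with i.i.d. arrivals are positively correlated

**Proposition 6.** *Consider two users with i.i.d. arrival vectors. Assume $0<p_1\le1$, $0<p_2<1$, and*

$$
x:=\frac{\lambda_1}{1-p_2}<p_1,\qquad \lambda_2<p_2(1-x).\tag{1}
$$

*Then there are $q_i\in(0,p_i)$ with $\lambda_1=q_1(1-q_2)$ and $\lambda_2=q_2(1-q_1)$ such that every stationary law $\pi$ satisfies*

$$
z:=P_\pi(X_1=X_2=0)\ \le\ Z:=(1-q_1)(1-q_2).
$$

*Proof.* The function $y\mapsto y\,(1-\lambda_1/(1-y))$ vanishes at $0$ and exceeds $\lambda_2$ at $p_2$. Choose $q_2\in(0,p_2)$ where it equals $\lambda_2$, and put $q_1=\lambda_1/(1-q_2)<p_1$.

**Step 1: stationarity as a linear system with nonnegative coefficients.**

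Given a law $\eta$ on $(\mathbb Z_+\cup\{\infty\})^2$, run one slot from $Q\sim\eta$ and write $Y=Q-D$. For $k\in\mathbb Z_+^2$ define

$$
\Gamma_\eta(k)=P_\eta\big(Q\ge k,\text{ and }X_i=0\text{ for each }i\text{ with }k_i=0\big).
$$

Let $w_i=w_i(k)$ be $1-p_i$ if $k_i\ge1$, and $1$ if $k_i=0$. Write $e_1,e_2$ for the unit vectors and $\vee$ for the coordinatewise maximum. For bounded $F$ set

$$
UF(k)=w_1w_2F(k)+p_1w_2F(k+e_1)+p_2w_1F(k+e_2)+p_1p_2F(k\vee(1,1)).
$$

Splitting according to the four values of $X$ gives

$$
U\Gamma_\eta(k)=P_\eta(Y\ge k).\tag{2}
$$

Call $k\ge(1,1)$ *interior*, and call $\{me_i:m\ge1\}$ *axis $i$*. Define $TF$ away from the origin by

$$
TF(k)=E\big[UF((k-A)^+)\big]\qquad\text{for interior }k,
$$
$$
TF(me_i)=\frac1{p_i}\sum_{j\ge0}P(A_i>j)\,UF\big((m-1-j)^+e_i\big)\qquad\text{for }m\ge1.
$$

All coefficients of $T$ are nonnegative. We use two facts.

- **(a)** For interior $k$, we have $\Gamma_\eta(k)=P_\eta(Q\ge k)$ and $T\Gamma_\eta(k)=P_\eta(Y+A\ge k)$.
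- **(b)** If $Q_i$ is finite and has the law of $Y_i+A_i$, then $T\Gamma_\eta=\Gamma_\eta$ on axis $i$, and $\Gamma_\eta(e_i)=\lambda_i/p_i$.

Fact (a) follows from (2). Fact (b) follows from (2) and Lemma 5, because $p_i\Gamma_\eta(me_i)=P_\eta(D_i=1,\,Y_i\ge m-1)$. In particular, $T\Gamma_\pi=\Gamma_\pi$ away from the origin.

**Step 2: the independent approximation is a subsolution.**

For $\{i,j\}=\{1,2\}$, let $\mu_i$ be the stationary law of the Loynes queue with arrivals $A_i$ and independent services of probability $p_i(1-q_j)>\lambda_i$. This queue is nonempty with probability $q_i/p_i$.

In this step we work under $\mu=\mu_1\otimes\mu_2$. The pairs $(Q_1,X_1)$ and $(Q_2,X_2)$ are independent, and $X_i\sim\mathrm{Bernoulli}(q_i)$. So each $Y_i+A_i$ has law $\mu_i$. By (b), $T\Gamma_\mu=\Gamma_\mu$ on both axes.

Condition on $X$. Then $Y_1$, $Y_2$ and the vector $A$ are independent. The conditional probability of $\{Y_i\ge m\}$ is

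$$
\begin{aligned}
g_i(m)&=P(Q_i\ge m\mid X_i=0)&&\text{if }X_i=0,\\
h_i(m)&=P(Q_i\ge m+1\mid X_i=1)&&\text{if }X=e_i,\\
c_i(m)&=P(Q_i\ge m\mid X_i=1)&&\text{if }X=(1,1).
\end{aligned}
$$

Lemma 5 gives $h_i(m)\ge P(Y_i\ge m)$, and clearly $c_i(m)\ge h_i(m)$. Also, $P(Y_i\ge m)$ is a convex combination of the three quantities, with positive weight on $g_i(m)$. So $g_i(m)$ is the smallest of the three:

$$
P(Y_i\ge m\mid X)\ge g_i(m).\tag{3}
$$

Fix an interior $k$. Since $Q_i$ and $Y_i+A_i$ have the same law, we may define

$$
d_i=P(Y_i<k_i\le Q_i)=P(Y_i<k_i\le Y_i+A_i).
$$

A departure by one user requires the other to be silent. Hence

$$
P(Q\ge k)-P(Y\ge k)=d_1g_2(k_2)+d_2g_1(k_1).
$$

Now consider the events $E_i=\{Y_i<k_i\le Y_i+A_i,\ Y_j\ge k_j\}$ for $i=1,2$. They are disjoint and lie in $\{Y+A\ge k\}\setminus\{Y\ge k\}$. Conditional independence and (3) give $P(E_i)\ge d_ig_j(k_j)$. Hence

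$$
P(Y+A\ge k)-P(Y\ge k)\ge d_1g_2(k_2)+d_2g_1(k_1).
$$

By (a), $T\Gamma_\mu(k)\ge\Gamma_\mu(k)$. So $T\Gamma_\mu\ge\Gamma_\mu$ everywhere away from the origin.

**Step 3: a supersolution bounded away from zero.**

Under $\psi_0$, let $Q_2=\infty$, and give $Q_1$ the stationary law for service probability $p_1(1-p_2)$. Under $\psi_1$, let $Q_1=Q_2=\infty$. Both laws are invariant, so $T\Gamma=\Gamma$ in the interior for each of them. On the axes:

| | axis 1 | axis 2 |
|---|---|---|
| $\psi_0$ | $T\Gamma=\Gamma$ | $T\Gamma=\lambda_2/p_2,\quad\Gamma=1-x$ |
| $\psi_1$ | $T\Gamma=\lambda_1/p_1,\quad\Gamma=1-p_2$ | $T\Gamma=\lambda_2/p_2,\quad\Gamma=1-p_1$ |

By (1), $\lambda_1/p_1<1-p_2$, and we can choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)(1-x)>\lambda_2/p_2$. Put

$$
\Psi=(1-\varepsilon)\Gamma_{\psi_0}+\varepsilon\Gamma_{\psi_1}.
$$

Then $\inf\Psi>0$. Moreover, $T\Psi=\Psi$ in the interior and $T\Psi<\Psi$ on both axes.

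**Step 4: the maximum principle.**

Let $F=(z/Z)\Gamma_\mu-\Gamma_\pi$. Then $F(0)=0$, $F\le TF$ away from the origin, and $F(k)\to0$ as $|k|\to\infty$. We claim that $F\le0$.

Otherwise $M=\sup F/\Psi$ is positive and attained. Choose a maximizer $k$ with the smallest $k_1$. Then $k\ne0$, and

$$
M\Psi(k)=F(k)\le TF(k)\le M\,T\Psi(k)\le M\Psi(k).
$$

Equality holds throughout. So $k$ is interior, and every point with a positive coefficient in $TF(k)$ is also a maximizer.

Choose $a$ with $P(A=a)>0$ and $a_1\ge1$, and put $l=(k-a)^+$.

- If $l_1=0$, the point $l+e_2$ has coefficient at least $P(A=a)\,p_2>0$.
- If $l_1\ge1$, the point $l\vee(1,1)$ has coefficient at least $P(A=a)\,p_1p_2>0$.

In either case we obtain a maximizer whose first coordinate is less than $k_1$. This contradiction proves the claim.

By (b), $F(e_1)=(z/Z-1)\lambda_1/p_1$. Therefore $z\le Z$. ∎

**Remark.** It follows that $\operatorname{Cov}_\pi(X_1,X_2)\ge0$. The covariance equals $\varphi(z)=z-(z+\lambda_1)(z+\lambda_2)$, and $\varphi$ is concave. Since $z+\lambda_1=P_\pi(X_2=0)\ge1-p_2$, we have $z_0\le z\le Z$, where $z_0=1-p_2-\lambda_1$. Finally, $\varphi(Z)=0$ and $\varphi(z_0)=(1-p_2)\,(p_2(1-x)-\lambda_2)>0$.

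## 4. Proof of Theorem 1

For $N=3$ the condition on the $\theta_i$ is automatic, so it suffices to prove the general statement.

By Lemma 4, every $p_i$ is positive and at most one equals $1$. Order the users by stability rank [8], so that

$$
\theta_1\le\theta_2\le\theta_3=\dots=\theta_N.
$$

Then $p_i<1$ for $i\ge2$. Put $s=\prod_{i\ge3}(1-p_i)>0$.

We may *thin* the arrivals, replacing each vector $A(t)$ by $0$ independently with an arbitrarily small probability. Thinning preserves the i.i.d. property and the displayed ordering. By monotonicity it also preserves stability. The conclusion of the theorem passes to limits in $\lambda$, by compactness of the set of $q$. So it suffices to treat thinned systems.

**Conditions on users 1 and 2.** Apply Lemma 4 with all users saturated. Some $i$ satisfies $\lambda_i\le p_i\prod_{j\ne i}(1-p_j)$. If $i\ne1$, then $p_1<1$ and $\theta_1\le\theta_i\le\prod_j(1-p_j)$. So in all cases $\lambda_1\le sp_1(1-p_2)$. After thinning,

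$$
x:=\frac{\lambda_1}{s(1-p_2)}<p_1.
$$

Next saturate users $2,\dots,N$. Queue 1 is then a Loynes queue, and in equilibrium it transmits with probability $x$. User $i\ge2$ has success rate $\frac{p_i}{1-p_i}\,s(1-p_2)(1-x)$. Lemma 4 and the ordering give $\theta_2\le s(1-p_2)(1-x)$. After a second thinning,

$$
\lambda_2<sp_2(1-x).
$$

Thus (1) holds for the rates $\lambda_1/s$ and $\lambda_2/s$.

**The two-queue subsystem.** Now saturate users $3,\dots,N$. Call a slot *open* if none of them transmits. The Markov chain $(Q_1,Q_2)$ is dominated by two Loynes queues:

- $W_1$ is served in open slots with $B_1=1$ and $B_2=0$.
- $W_2$ is served in open slots with $B_2=1$ and $B_1\mathbf 1\{W_1>0\}=0$.

Their service rates are $sp_1(1-p_2)>\lambda_1$ and $sp_2(1-x)>\lambda_2$. So the chain is tight and has a positive recurrent class. Let $\pi$ be the stationary law on that class.

Observed at the starts of open slots, the chain is an ordinary two-user system. Its arrival vectors are i.i.d. geometric sums of the original ones, with means $\lambda_i/s$. The law $\pi$ is stationary for this system too. To see this, let $\mathcal D$ and $\mathcal A$ be the two-user departure and arrival kernels. Iterating $\pi=s\pi\mathcal D\mathcal A+(1-s)\pi\mathcal A$ gives

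$$
\pi=\pi\mathcal D\sum_{m\ge1}s(1-s)^{m-1}\mathcal A^m.
$$

Proposition 6 now gives $q_1<p_1$ and $q_2<p_2$ with

$$
\lambda_1=sq_1(1-q_2),\qquad\lambda_2=sq_2(1-q_1),\qquad z\le(1-q_1)(1-q_2).
$$

Starting from $\pi$, each saturated user $i\ge3$ has long-run success rate $\frac{p_i}{1-p_i}\,sz$. By Lemma 4, $\theta_i\le sz$ for some $i\ge3$, and hence for all $i\ge3$. Setting $q_i=p_i$ for $i\ge3$ gives all the required inequalities. ∎

The last step also shows that, under the hypotheses of Theorem 1, the closure of the approximate region of [2] is a rigorous outer bound for fixed $p$.

## 5. Proof of Theorem 2

### 5.1 The rates are outside the region

Suppose $\lambda^*\in\Lambda_3$, with witness $q$. All rates are positive, so every $q_i<1$. Put $\delta=1/\prod_i(1-q_i)$. Then $1+\lambda_i^*\delta\le1/(1-q_i)$, and so $\prod_i(1+\lambda_i^*\delta)\le\delta$.

However, $\delta^3\ge8\delta^2-16\delta$ for every $\delta\ge0$. Therefore

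$$
\begin{aligned}
\prod_i(1+\lambda_i^*\delta)-\delta&\ge1-0.51\,\delta+0.0612\,\delta^2+0.0012\,\delta^3\\
&\ge1-0.53\,\delta+0.0708\,\delta^2>0.
\end{aligned}
$$

The last inequality holds because $0.53^2=0.2809<0.2832=4\cdot0.0708$. So $\lambda^*\notin\Lambda_3$, and no vector whose first three coordinates are $\lambda^*$ lies in $\Lambda_N$.

### 5.2 The construction

Let $n$ be a large multiple of $250$, and put $K_1=3n/10$ and $K_2=3n/125$. Let $\mathcal T_1,\mathcal T_2\subset\mathbb Z$ be independent stationary renewal processes with gaps uniform on $\{n-1,n,n+1\}$.

For $i=1,2$ and each $u\in\mathcal T_i$, user $i$ receives one packet in each of the slots $u-1,\dots,u+K_i-2$. We call this a *burst starting at $u$*. It keeps queue $i$ nonempty at times $u,\dots,u+K_i-1$. These arrivals are functions of the age chains of the renewal processes, which are finite, irreducible and aperiodic. Their rates are $3/10$ and $3/125$.

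User 3 has Bernoulli$(1/6)$ arrivals. Users $j\ge4$ have Bernoulli arrivals with small positive rates, chosen below. All sources are independent.

For small $\varepsilon>0$, take $p_1=1-\varepsilon$, $p_2=1/10$, and $p_j=\varepsilon$ for $j\ge4$. Define $p_3$ by

$$
(1-\varepsilon)^{N-2}(1-p_3)=\tfrac35.
$$

Then $p_3\to2/5$ as $\varepsilon\to0$. The variables $O(t)=B_1(t)\prod_{j\ge3}(1-B_j(t))$ are i.i.d. Bernoulli$(3/5)$ and independent of $B_2$.

### 5.3 A dominating pair of queues

Let $R=(R_1,R_2)$ have the arrivals of users 1 and 2, and departures

$$
\tilde D_1=O\,\mathbf 1\{R_1>0\}(1-\xi),\qquad \tilde D_2=O\,\mathbf 1\{R_1=0\}\,\xi,\qquad\text{where }\xi=B_2\mathbf 1\{R_2>0\}.
$$

By the monotonicity argument, $(Q_1,Q_2)\le R$ at all times if this holds initially. The law of $R$ does not depend on $\varepsilon$ or $N$.

In turn, $R$ is dominated by two Loynes queues:

- $W_1$ is served when $O=1$ and $B_2=0$. Its service rate is $27/50>3/10$, and $P(W_1=0)=4/9$.
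- $W_2$ is served when $O=B_2=1$ and $W_1=0$. Its service rate is $2/75>3/125$.

Unused services of $W_2$ have positive rate, and they occur only when $W=(0,0)$. So the stationary $W$ visits $(0,0)$ infinitely often in both time directions. Starting $R$ from zero at these times defines a stationary ergodic version of $R$ that depends only on past inputs. Every version started from a finite state eventually coincides with it. We use this stationary version from now on.

Put

$$
z=P(R_1=0,\ \xi=0),\qquad J=P(\tilde D_1=1,\ R_2>0).
$$

Departure rates equal arrival rates, so

$$
P(R_1>0,\,\xi=0)=\tfrac12,\qquad P(R_1=0,\,\xi=1)=\tfrac1{25}.
$$

With $\beta=P(R_1>0,R_2>0)$, we also have $P(R_1>0,\,\xi=1)=\beta/10$ and $J=27\beta/50$. Hence

$$
z=\frac{23}{50}-\frac5{27}J.\tag{4}
$$

**Lemma 7.** $\limsup_{n\to\infty}J\le39/200$.

*Proof.* A *busy period* is a maximal interval of slots with $R\ne(0,0)$. Every busy period is finite, and every packet served in it belongs to a burst that starts in it. Put $\ell=n-1$. Call a busy period *long* if it has at least $\ell$ slots, and *short* otherwise.

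*Long periods are negligible.* Let

$$
V(t)=\tfrac{50}{27}\tilde D_1(t)+\tfrac{50}3\tilde D_2(t).
$$

This variable is bounded. Given all arrivals and all coins before $t$, its mean is at least $1$ whenever $R(t)\ne(0,0)$.

Suppose a busy period starts at a given time $u$ and has at least $k\ell$ slots. At most $k$ bursts of each user start in its first $k\ell$ slots. So the sum of $V$ over those slots is at most

$$
k\left(\tfrac{50}{27}K_1+\tfrac{50}3K_2\right)=\tfrac{43}{45}kn.
$$

The conditional means sum to at least $k\ell$, which exceeds this by at least $kn/45$. By the Azuma–Hoeffding inequality, the event has probability at most $e^{-ckn}$ for an absolute constant $c>0$.

A long period that starts at $-m$ and contains $0$ has at least $k\ell$ slots, where $k=\max\{1,\lfloor(m+1)/\ell\rfloor\}$. Each $k$ arises from at most $2n$ values of $m$. Therefore

$$
P(0\text{ lies in a long period})\le2n\sum_{k\ge1}e^{-ckn}\longrightarrow0.\tag{5}
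$$

*Short periods.* Call a slot *marked* if $\tilde D_1=1$ and $R_2>0$. A short period contains at most one burst of each user. If it has a marked slot, it contains exactly one of each. Let these bursts start at $u\in\mathcal T_1$ and $v\in\mathcal T_2$. Since $|u-v|<\ell$, the point $u$ is either the last point $u^-(v)\le v$ of $\mathcal T_1$ or its first point $u^+(v)>v$.

- If $u\le v$, then $R_2=0$ on $[u,v)$. In that interval user 1 is served whenever $O=1$, until its burst is finished. So at most $\big(K_1-\sum_{u\le t<v}O(t)\big)^+$ slots are marked.
- If $u>v$, then $R_1=0$ on $[v,u)$. In that interval user 2 is served whenever $OB_2=1$, until its burst is finished. If $\sum_{v\le t<u}O(t)B_2(t)\ge K_2$, no slot is marked. Otherwise at most $K_1$ slots are marked.

In both cases the number of marked slots is at most

$$
H(v)=\Big(K_1-\sum_{u^-(v)\le t<v}O(t)\Big)^++K_1\,\mathbf 1\Big\{\sum_{v\le t<u^+(v)}O(t)B_2(t)<K_2\Big\}.
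$$

The variable $H(0)$ is independent of $\mathcal T_2$, and $P(0\in\mathcal T_2)=1/n$. By the ergodic theorem and (5),

$$
J\le\frac{EH(0)}n+o(1).
$$

Each of $-u^-(0)/n$ and $u^+(0)/n$ converges in law to the uniform distribution on $[0,1]$, and both are independent of the coins. Condition on them and apply the law of large numbers. Bounded convergence gives

$$
\frac{EH(0)}n\longrightarrow\int_0^1\Big(\frac3{10}-\frac{3y}5\Big)^+dy+\frac3{10}\int_0^1\mathbf 1\Big\{\frac{3y}{50}<\frac3{125}\Big\}\,dy=\frac3{40}+\frac3{25}=\frac{39}{200}.
$$

This proves the lemma. ∎

### 5.4 Stability

By (4) and Lemma 7,

$$
\liminf_{n\to\infty}z\ge\frac{23}{50}-\frac{13}{360}=\frac{763}{1800}>\frac5{12}.
$$

Fix $n$ with $z>5/12$.

Start the true system from any state. After an almost surely finite time, $(Q_1,Q_2)$ is bounded by the stationary $R$. From then on, a nonempty queue $j\ge3$ is served whenever

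$$
R_1=0,\qquad\xi=0,\qquad B_j=1,\qquad B_l=0\text{ for all }l\ge3,\ l\ne j.
$$

These slots form a process that is stationary and ergodic jointly with the arrivals. Its rate is

$$
r_j=z\,p_j\prod_{l\ge3,\ l\ne j}(1-p_l)>0.
$$

As $\varepsilon\to0$, $r_3\to2z/5>1/6$. Fix $\varepsilon$ with $r_3>1/6$, and choose $0<\lambda_j<r_j$ for $j\ge4$.

By Loynes' theorem, every queue is eventually bounded by a finite stationary process. So the system is stable. By Section 5.1, $\lambda\notin\Lambda_N$. ∎

## 6. Proof of Theorem 3

By tightness, $Q(t)/t\to0$ in probability. So the time average of $ED_i(t)$ tends to $\lambda_i$. If $S$ is the set of nonempty queues, the conditional mean of $\sum_i(1-p_i)D_i$ is

$$
\Big(\sum_{i\in S}p_i\Big)\prod_{i\in S}(1-p_i)\le\sup_{y\ge0}ye^{-y}=\frac1e.
$$

Hence $\sum_i(1-p_i)\lambda_i\le1/e$.

By Lemma 4, every nonempty set $S$ contains a user $i$ with $\lambda_i\le p_i\prod_{j\in S\setminus\{i\}}(1-p_j)$. Removing such users one at a time, we can number the users so that

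$$
\lambda_k\le\Pi_{k-1}-\Pi_k,\qquad\text{where }\Pi_k=\prod_{j\le k}(1-p_j).
$$

In particular $\gamma\le1$. Let $K\ge1$ be the first index with $\Pi_K\le\gamma$, or $K=N$ if there is none. Then $\sum_{k>K}\lambda_k\le\gamma$. Also $\Pi_{K-1}\ge\gamma$, which gives $\sum_{k\le K}p_k\le1+\log(1/\gamma)$. Therefore $\sum_kp_k\lambda_k\le\gamma\,(2+\log(1/\gamma))$, and

$$
\sum_i\lambda_i\le\frac1e+\gamma\Big(2+\log\frac1\gamma\Big).
$$

Finally, every $v\ge0$ with $\sum_iv_i\le1/e$ lies in $\Lambda_N$. Indeed, $q_i=ev_i/(1+ev_i)$ gives

$$
q_i\prod_{j\ne i}(1-q_j)=\frac{ev_i}{\prod_j(1+ev_j)}\ge v_i.
$$

Applying this to the rescaled $\lambda$ proves the theorem. ∎

## 7. What remains open

For i.i.d. arrivals and $N\ge4$, Theorem 1 covers only those $p$ with at most two non-bottleneck users. The counterexample uses memory in two of the sources, so it does not refute that case of the conjecture. It does show that any proof must use more than stationarity, ergodicity and independence between users.
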